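\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,geometry,amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\numberwithin{equation}{section}
\newcommand{\BZ}{\mathbb{Z}}

\title{A Short Proof of the Subgroup Separability\\ Criterion for Artin Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Almeida and Lima proved that an Artin group is subgroup separable exactly when its graph can be built from graphs with at most two vertices by disjoint unions and 2-cones. Their proof rests on the Tits Conjecture, on cases of its generalization, and on the criterion for right-angled Artin groups. We give an elementary proof that uses none of these. For every other graph we write down a non-separable subgroup with three generators, and detect it by two homomorphisms from the pure Artin group to a free group.
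\end{abstract}

\section{Introduction}

This paper gives a short proof of the classification of subgroup separable Artin groups.

A subgroup of a group $G$ is {\bfseries separable} if it is an intersection of finite index subgroups of $G$. When all finitely generated subgroups are separable, $G$ is called {\bfseries subgroup separable}, or {\bfseries LERF}. Hall \cite{H} established this property for free groups, and Scott \cite{S} related it to the problem of lifting immersions to embeddings in finite covers.

Among Artin groups, the question was settled for braid groups by Dasbach and Mangum \cite{DM}, for right-angled Artin groups (RAAGs) by Metaftsis and Raptis \cite{MR}, and in general by Almeida and Lima \cite{AL}. The last two authors later deduced from their theorem a version in terms of forbidden subgraphs \cite{AL2}. The same class of groups appears in work of Gray and Nyberg-Brodda \cite{GN} and of Foniqi \cite{F} on membership problems, where the link with separability is made through \cite{AL}.

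Graphs will be finite and simplicial, with an integer label $m\geq 2$ on each edge. The ends of an edge with label $m$ are {\bfseries $m$-adjacent}. A {\bfseries 2-cone} of a graph is formed by adding one vertex that is 2-adjacent to all the old ones. Write $\mathcal S$ for the smallest class that contains the graphs with at most two vertices and is closed under disjoint unions and 2-cones.

\medskip\noindent
{\bf Theorem A} (Almeida--Lima \cite{AL}){\bf .}
{\it The Artin group $A(\Gamma)$ is subgroup separable if and only if $\Gamma\in\mathcal S$.}
\medskip

Write $A(\mathcal S)$ for the smallest class of groups that contains the Artin groups of graphs with at most two vertices and is closed under free products and under direct products with $\BZ$.

\medskip\noindent
{\bf Corollary A} (\cite{AL}){\bf .}
{\it The subgroup separable Artin groups are exactly the members of $A(\mathcal S)$.}
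\medskip

The difficulty lies in the ``only if'' part of Theorem A. The proof in \cite{AL}, the only one we know of, embeds a non-LERF RAAG in $A(\Gamma)$. For this it needs the solution of the Tits Conjecture by Crisp and Paris \cite{CP}, and the theorems of Jankiewicz and Schreve \cite{JS} on the Generalized Tits Conjecture for locally reducible groups and for the types $A_3$, $B_3$, $H_3$. It then applies \cite{MR}, which depends on the non-separability results of Mihailova \cite{M} and of Niblo and Wise \cite{NW}, and ends with a long case analysis.

Our point is that no embedding is needed. Take four elements, each commuting with the next. These relations alone force a certain commutator into every finite index subgroup containing a certain subgroup $H$. That the commutator lies outside $H$ can be checked in a \emph{quotient} (Lemma \ref{obstruction}), and the quotient is found by recording how a word crosses three walls of the Coxeter group (Lemma \ref{walls}). The only results quoted for this part are the basic properties of roots and Britton's Lemma.

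To our knowledge Lemma \ref{obstruction} and this use of it are new, but the ingredients have precedents. The comparison of indices in its proof is in the spirit of \cite{BKS,NW,RW}. The use of an equalizer is Mihailova's fibre product idea \cite{M} (see also \cite[\S4]{MR}), and the commutator is the familiar one of Baumslag and Solitar \cite{BS}. Lemma \ref{walls} is a combinatorial form of the maps from arrangement groups to free groups given by rank two subarrangements \cite{CFR}, and is akin to the retractions of \cite{GP,G}. The four elements we use are essentially those of \cite{JS,AL}; for the braid group on four strands they occur in \cite{DLS}. Lemma \ref{cone} adapts an argument going back to Wolk \cite{W}. The easy ``if'' part follows the plan of \cite{AL}.

Section 2 collects what we need about Artin groups and roots, Section 3 does the same for subgroup separability, and Section 4 contains the proof.

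\section{Artin Groups}

For distinct vertices $s,t$ of $\Gamma$, let $m_{st}$ be the label of the edge joining them, or $\infty$ if there is none. Put $m_{ss}=1$. The {\bfseries Artin group} $A=A(\Gamma)$ is generated by the vertices, with one {\bfseries braid relation}
\[
\underbrace{sts\cdots}_{m_{st}}=\underbrace{tst\cdots}_{m_{st}}
\]
for each edge. The presentation shows that a disjoint union of graphs gives a free product, and that a 2-cone gives a direct product with $\BZ$. Adding the relations $s^2=1$ yields the {\bfseries Coxeter group} $W$. The kernel $P$ of $A\to W$ is the {\bfseries pure Artin group}.

Let $E$ be the real vector space with a basis $(e_s)$ indexed by the vertices. Give it the symmetric bilinear form $(e_s,e_t)=-\cos(\pi/m_{st})$, where $\pi/\infty=0$. For $s\neq t$ this number is $0$ if $m_{st}=2$ and negative otherwise. A nonzero vector is {\bfseries positive} if its coordinates are all $\geq0$, and {\bfseries negative} if they are all $\leq 0$.

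\begin{theorem}[{\cite[\S\S5.3, 5.4, 5.6]{Hu}}]\label{roots}
The formula $s(v)=v-2(v,e_s)e_s$ defines a linear action of $W$ on $E$. Each {\bfseries root}, that is, each vector $w(e_s)$ with $w\in W$, is positive or negative. The only roots whose sign is changed by $s$ are $\pm e_s$.
\end{theorem}

A {\bfseries wall} is a pair $\pm\rho$ of opposite roots, and we name it by either root. We say that the step from $w$ to $ws$ {\bfseries crosses} the wall $w(e_s)$. Let $\varepsilon_\rho(w)$ be the sign of $w^{-1}(\rho)$. By Theorem \ref{roots},
\begin{equation}\label{cross}
\varepsilon_\rho(ws)\neq\varepsilon_\rho(w)\iff\text{the step from $w$ to $ws$ crosses $\rho$}.
\end{equation}
A {\bfseries positive word} $s_1\cdots s_k$ is a word in the vertices without inverses. Read from $w$, it traces the path $w,\,ws_1,\,ws_1s_2,\dots$ in $W$. Words are read from $1$ unless we say otherwise. For example, $s^2$ crosses $e_s$ twice and crosses no other wall.

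\begin{lemma}\label{dihedral}
Let $s$ and $t$ be $m$-adjacent.
\begin{enumerate}
\item The element $(st)^m$ lies in $P$ and commutes with $s$ and $t$.
\item Read from any $w\in W$, neither side of the braid relation crosses a wall twice.
\item The word $(st)^m$ crosses each of the walls $e_s$, $s(e_t)$, $e_t$ exactly twice, and it crosses only walls in the span of $e_s$ and $e_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both $(st)^m$ and $(ts)^m$ equal the square of the alternating word of length $m$. Hence $s(st)^m=s(ts)^m=(st)^ms$, and likewise for $t$. Since $(st)^m=1$ in $W$, this proves (1).

The span of $e_s$ and $e_t$ is a Euclidean plane. Place $e_s$ at angle $0$ and $e_t$ at angle $\pi-\pi/m$. Then $s(e_t)$ is at angle $\pi/m$, and $st$ is the rotation by $2\pi/m$. So the roots $e_s,\,s(e_t),\,st(e_s),\dots$ crossed in turn by $(st)^m$ are the unit vectors at angles $k\pi/m$, for $0\leq k<2m$. This gives (3). The first $m$ of them lie in distinct walls, and so do their images under $w$. With the symmetry between $s$ and $t$, this gives (2).
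\end{proof}

\section{Subgroup Separability}

We quote two classical closure properties.

\begin{theorem}[\cite{S}]\label{sub}
Subgroups of LERF groups are LERF. A group with a LERF subgroup of finite index is LERF.
\end{theorem}

\begin{theorem}[\cite{B}]\label{free}
If $G_1$ and $G_2$ are LERF, then so is $G_1*G_2$.
\end{theorem}

The next two lemmas are also known (for the first, see \cite{AG}). Their proofs are short, so we include them.

\begin{lemma}\label{product}
The direct product of a LERF group $G$ with $\BZ$ is LERF.
\end{lemma}

\begin{proof}
Let $H\leq G\times\BZ$ be finitely generated, and put $H_n=H\cdot n\BZ$ for $n\geq1$. The group $G\times\BZ/n\BZ$ is LERF by Theorem \ref{sub}, so $H_n$ is separable. An element of $\bigcap_nH_n$ can be written as $hz$ with $h\in H$ and $z\in\BZ$. Then $z\in(H\cap\BZ)+n\BZ$ for all $n$, so $z\in H$. Thus $H=\bigcap_nH_n$ is separable.
\end{proof}

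\begin{lemma}\label{two}
Artin groups of graphs with at most two vertices are LERF.
\end{lemma}

\begin{proof}
Finitely generated free groups are LERF by Theorem \ref{free}. So assume that $\Gamma$ is an edge with ends $s,t$ and label $m$, and put $v=st$. If $m=2k$, then $A=\langle s,v\mid sv^k=v^ks\rangle$. If $m=2k+1$, then $A=\langle u,v\mid u^2=v^m\rangle$, where $u=v^ks$. The element $v^k$, respectively $v^m$, is central, and it has infinite order because its exponent sum in $s,t$ is nonzero. The quotient by it is a free product of two cyclic groups, so it has a finitely generated free subgroup $L$ of finite index. The preimage of $L$ in $A$ is isomorphic to $L\times\BZ$. Now apply Lemma \ref{product} and Theorem \ref{sub}.
\end{proof}

Finally we need one fact about the Baumslag--Solitar group
\[
Q=\langle p,q\mid q^{-1}p^3q=p^2\rangle .
\]
By Britton's Lemma \cite[\S IV.2]{LS}, a word that involves $q$ and has no subword $q^{-1}p^{3i}q$ or $qp^{2i}q^{-1}$, with $i\in\BZ$, is nontrivial in $Q$. In particular
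\begin{equation}\label{britton}
[p,q^{-1}pq]=p^{-1}q^{-1}p^{-1}qpq^{-1}pq\neq1 .
\end{equation}

\section{Proof of the main results}

Let $F$ be the free group on $x,y$. We start with the obstruction to separability.

\begin{lemma}\label{obstruction}
Let $a,b,c,d$ be elements of a group $G$ with $[a,b]=[b,c]=[c,d]=1$. Suppose that there are homomorphisms $f,f'\colon G\to F$ with
\[
f\colon(a,b,c,d)\mapsto(x,1,y,1),\qquad f'\colon(a,b,c,d)\mapsto(1,x,1,y).
\]
Then $G$ is not LERF.
\end{lemma}

\begin{proof}
Put $h=ad$ and $b_1=h^{-1}bh=d^{-1}bd$, so that $c$ commutes with $b$ and $b_1$. We show that
\[
H=\langle\, h,\ b^2c,\ b_1^3c\,\rangle
\]
cannot be separated from $[b,b_1]$.

Let $K\supseteq H$ be a subgroup of finite index in $G$. Since $h\in K$, there is an $n\geq1$ such that $b^k\in K\iff n\mid k\iff b_1^k\in K$. For every $k$, the elements $b^{2k}c^k$ and $b_1^{3k}c^k$ lie in $K$. Therefore
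\[
n\mid 2k\iff c^k\in K\iff n\mid 3k .
\]
This fails for $k=n/2$ if $2\mid n$, and for $k=n/3$ if $3\mid n$. So we can choose $i,j$ with $2i\equiv3j\equiv1\pmod n$. Then $K$ contains $bc^i=b^{1-2i}(b^2c)^i$ and $b_1c^j=b_1^{1-3j}(b_1^3c)^j$. Hence it contains $[bc^i,b_1c^j]=[b,b_1]$.

On the other hand, composing $f$ and $f'$ with maps $F\to Q$ gives homomorphisms $\varphi,\psi\colon G\to Q$ with
\[
\varphi\colon(a,b,c,d)\mapsto(q,1,p^2,1),\qquad\psi\colon(a,b,c,d)\mapsto(1,p,1,q).
\]
Both send the three generators of $H$ to $q,p^2,p^2$, so they agree on $H$. But $\varphi([b,b_1])=1$, while $\psi([b,b_1])\neq1$ by \eqref{britton}. Hence $[b,b_1]\notin H$.
\end{proof}

The next lemma supplies the homomorphisms, for $G=P$.

\begin{lemma}\label{walls}
Let $\alpha$ be a positive root and $t$ a vertex with $(\alpha,e_t)<0$. Put $\beta=e_t$ and $\gamma=t(\alpha)$, so that $\gamma=\alpha+k\beta$ with $k>0$. There is a homomorphism $f_{\alpha,t}\colon P\to F$ that sends a positive word representing an element of $P$ to
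\begin{itemize}
\item $1$, if it crosses none of $\alpha,\beta,\gamma$;
\item $x$, if it crosses $\alpha$ exactly twice and crosses neither $\beta$ nor $\gamma$;
\item $y$, if it crosses $\beta$ exactly twice and crosses neither $\alpha$ nor $\gamma$.
\end{itemize}
\end{lemma}

\begin{proof}
The positive roots $\alpha$ and $\beta$ are not proportional, since $(\alpha,\beta)<0$. So the three walls are distinct. For $w\in W$ put $\sigma(w)=(\varepsilon_\alpha(w),\varepsilon_\gamma(w),\varepsilon_\beta(w))$. As $\gamma=\alpha+k\beta$, the middle sign agrees with the outer two whenever these are equal. Thus $\sigma(w)$ is a vertex of the hexagon
\[
\begin{array}{ccccc}
{+}{+}{+}&\xrightarrow{\quad x\quad}&{-}{+}{+}&\xrightarrow{\ x^{-1}y^{-1}\ }&{-}{-}{+}\\[4pt]
{\scriptstyle y}\,\big\uparrow&&&&\big\downarrow\,{\scriptstyle y}\\[4pt]
{+}{+}{-}&\xleftarrow{\ x^{-1}y^{-1}\ }&{+}{-}{-}&\xleftarrow{\quad x\quad}&{-}{-}{-}
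\end{array}
\]
By \eqref{cross}, a step from $w$ to $ws$ changes at most one sign, so $\sigma$ either stays put or moves along one side. Let $\lambda(w,s)\in F$ be the label of that side if the move follows the arrow. In all other cases, including moves against an arrow, let $\lambda(w,s)=1$. The {\bfseries weight} of a path is the ordered product of $\lambda$ over its steps. Any three consecutive labels have product $1$, so going halfway round the hexagon has weight $1$ in either direction.

Read the two sides of a braid relation from any $w$. They end at the same element of $W$, and by Lemma \ref{dihedral}(2) each changes every sign at most once. In the hexagon they therefore give paths of length at most three, without backtracking and with the same endpoints. Two such paths either coincide or are complementary halves of the hexagon. In both cases their weights are equal.

It follows that the permutations
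\[
(g,w)\cdot s=(g\,\lambda(w,s),\,ws)
\]
of $F\times W$ satisfy the braid relations, and so define a right action of $A$. This action commutes with left multiplication by $F$ on the first coordinate. Hence the rule $(1,1)\cdot z=(f_{\alpha,t}(z),1)$, for $z\in P$, defines a homomorphism. Its value on a positive word is the weight of the path read from $1$, which starts at $\sigma(1)={+}{+}{+}$. In the three listed cases this path stays put, runs once each way along a side labeled $x$, or runs once each way along a side labeled $y$.
\end{proof}

\begin{lemma}\label{conditions}
If $A(\Gamma)$ is LERF, then $\Gamma$ has the following properties.
\begin{enumerate}
\item[\rm(i)] If $r,s$ are $m$-adjacent with $m>2$, and $t\neq r$ is adjacent to $s$, then $m_{rt}=m_{st}=2$.
\item[\rm(ii)] There are no distinct vertices $r,s,t,u$ with $m_{rs}=m_{st}=m_{tu}=2$ and $m_{rt},m_{su}\neq2$.
\end{enumerate}
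\end{lemma}

\begin{proof}
If either property fails, we verify the hypotheses of Lemma \ref{obstruction} for $G=P$. This contradicts Theorem \ref{sub}.

If (ii) fails, take $(a,b,c,d)=(r^2,s^2,t^2,u^2)$, $f=f_{e_r,t}$ and $f'=f_{e_s,u}$. The square of a vertex $v$ crosses only the wall $e_v$, and crosses it twice. So Lemma \ref{walls} gives the required values.

If (i) fails, put $n=m_{st}<\infty$ and take
\[
(a,b,c,d)=\bigl(r^2,\ (rs)^m,\ s^2,\ (st)^ns^{-2}\bigr).
\]
By Lemma \ref{dihedral}(1), these elements lie in $P$ and each commutes with the next. We compute their images with Lemmas \ref{dihedral}(3) and \ref{walls}.

Let $f=f_{e_r,s}$. Then $f(a)=x$ and $f(c)=y$. So $f(b)$ commutes with $x$ and $y$, and is trivial. Of the three walls $e_r$, $e_s$, $s(e_r)$, only $e_s$ lies in the span of $e_s$ and $e_t$. Hence $f((st)^n)=y$ and $f(d)=1$.

Next let $\alpha=r(e_s)=e_s+2\cos(\pi/m)e_r$. Both coefficients are positive, because $m>2$. Since $m_{rt}$ and $m_{st}$ are not both $2$, we get $(\alpha,e_t)<0$, and we let $f'=f_{\alpha,t}$. The nonzero coordinates of its three roots $\alpha$, $\beta$, $\gamma$ are indexed by $\{r,s\}$, $\{t\}$, $\{r,s,t\}$, respectively. Of these three walls, the words $r^2$ and $s^2$ cross none, $(rs)^m$ crosses only $\alpha$, twice, and $(st)^n$ crosses only $\beta$, twice. So $f'$ sends $(a,b,c,d)$ to $(1,x,1,y)$.
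\end{proof}

What remains is a statement about graphs.

\begin{lemma}\label{cone}
A connected graph $\Gamma$ with at least three vertices and with properties {\rm(i)} and {\rm(ii)} is a 2-cone.
\end{lemma}

\begin{proof}
Given an edge with label greater than $2$, some third vertex is adjacent to one of its ends, and by (i) that vertex is 2-adjacent to both. So the edges labeled $2$ already connect all the vertices of $\Gamma$.

Let $N(v)$ consist of $v$ and the vertices 2-adjacent to it, and choose $s$ with $|N(s)|$ maximal. Suppose that $N(s)$ misses some vertex. By the first paragraph, there are $t\in N(s)$ and $u\in N(t)\setminus N(s)$. By maximality, there is also some $r\in N(s)\setminus N(t)$. The vertices $r,s,t,u$ are distinct and violate (ii). So $s$ is 2-adjacent to all other vertices.
\end{proof}

\begin{proof}[Proof of Theorem A]
Every group in $A(\mathcal S)$ is LERF, by Lemma \ref{two}, Theorem \ref{free} and Lemma \ref{product}. If $\Gamma\in\mathcal S$, then $A(\Gamma)\in A(\mathcal S)$, so $A(\Gamma)$ is LERF.

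Conversely, if $A(\Gamma)$ is LERF, then $\Gamma$ has properties (i) and (ii) by Lemma \ref{conditions}. We show by induction on the number of vertices that every graph with these properties lies in $\mathcal S$. For at most two vertices this holds by definition. A larger graph is either a disjoint union of two smaller graphs or, by Lemma \ref{cone}, the 2-cone of a smaller graph. Properties (i) and (ii) survive the deletion of vertices, so the smaller graphs lie in $\mathcal S$. Hence so does $\Gamma$.
\end{proof}

\begin{proof}[Proof of Corollary A]
We have just seen that the members of $A(\mathcal S)$ are LERF, and they are the Artin groups of the graphs in $\mathcal S$. By Theorem A, every LERF Artin group is one of these.
\end{proof}

\end{document}
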